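# The Complexity of Second-order HyperLTL, Prefix by Prefix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Satisfiability, finite-state satisfiability, and model-checking for second-order HyperLTL are known to be equivalent to truth in third-order arithmetic. We sharpen this to a classification by quantifier structure. For every alternation pattern of set and trace quantifiers, we show that each of the three problems is decidable or complete for an explicit class, under both standard and closed-world semantics.

We then consider individual prefixes. We characterize those with decidable model-checking, and we determine the exact complexity of every undecidable prefix in which the set quantifiers come first. The classes that occur are $\Sigma^2_n$, the odd analytical levels $\Sigma^1_{2j+1}$, the coinductive sets over the reals, and their duals. For $n\ge2$, level $n$ of the third-order hierarchy is reached with $2n$ trace quantifiers, and not with fewer.

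## 1. Introduction

HyperLTL [2] relates the executions of a system by quantifying over traces. Beutner et al. [1] added quantification over sets of traces in order to express properties such as common knowledge. Frenkel, Regaud, and Zimmermann [8] determined the cost of this extension, called Hyper²LTL: its satisfiability, finite-state satisfiability, and model-checking problems are all equivalent to truth in third-order arithmetic.

That theorem concerns sentences with arbitrarily many quantifier alternations, whereas specifications have few. Only isolated results are known for restricted prefixes. Beutner et al. list five decidable fragments. They also relate the fragment with existential set quantifiers to HyperQPTL satisfiability, which is $\Sigma^2_1$-complete [12]. So, which arrangements of quantifiers produce which complexity?

### 1.1. Our Contributions

A *pattern* is a word $w$ over $\{E,A,e,a\}$. The letters stand for existential set, universal set, existential trace, and universal trace quantifiers. A sentence *fits* $w$ if its prefix arises by replacing each letter with zero or more quantifiers of that kind, with arbitrary ranges. We use the following terms.

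- A pattern is *long* if it has $eae$ or $aea$ as a subsequence.
- An occurrence of $E$ or $A$ is *active* if the suffix after it is long.
- If the active letters, read in order, form $n\ge1$ alternating blocks, then $\mathrm{lev}(w)$ is $\Sigma^2_n$ if the first one is $E$, and $\Pi^2_n$ otherwise.
- The pattern $w^-$ is obtained by deleting every $a$ that is not preceded by some $e$.

Our first result (Theorem 6.1) covers all patterns. Every class in the table denotes completeness.

| Problem | Third-order case | Otherwise, if $v$ is long | Otherwise |
|---|---|---|---|
| Model-checking, both semantics ($v=w$) | $\mathrm{lev}(v)$, if $v$ has an active letter | decidable | decidable |
| Satisfiability, standard ($v=w$) | $\mathrm{lev}(Ev)$, if $v$ is long | – | decidable |
| Finite-state satisfiability, standard ($v=w$) | $\mathrm{lev}(v)$, if $v$ has an active letter | $\Sigma^0_1$ | decidable |
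| Satisfiability, closed-world ($v=w^-$) | $\mathrm{lev}(Ev)$, if $v$ has an active $A$ | $\Sigma^1_1$ | decidable |
| Finite-state satisfiability, closed-world ($v=w^-$) | $\mathrm{lev}(v)$, if $v$ has an active letter | $\Sigma^0_1$ | decidable |

*Table 1. The complexity of the sentences fitting $w$.*

In particular, two blocks of trace quantifiers give decidability regardless of the set quantifiers, while three blocks reach every level of third-order arithmetic.

Our second result (Theorem 4.1) fixes every single quantifier and its range. It classifies model-checking, and satisfiability under standard semantics, for all prefixes in which set quantifiers precede trace quantifiers. Here are some instances for model-checking, where $\sigma$ and $\rho$ range over the system.

| Prefix | Complexity |
|---|---|
| $\exists X\ \exists x{\in}X\ \forall y{\in}X\ \forall\sigma\ \exists\rho$ | decidable |
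| $\exists X\ \exists x{\in}X\ \forall y{\in}X\ \exists z{\in}X$ | $\Sigma^1_1$-complete |
| $\exists X\ \exists x{\in}X\ \forall y{\in}X\ \exists z{\in}X\ \forall\sigma\ \exists\rho\ \forall y'{\in}X$ | $\Sigma^1_3$-complete |
| $\exists X\ \exists x{\in}X\ \forall y{\in}X\ \forall\sigma\ \exists z{\in}X$ | coIND-complete |
| $\exists X\ \forall\sigma\ \exists x{\in}X\ \forall y{\in}X$ | $\Sigma^2_1$-complete |
| $\forall Y\ \exists X\ \forall y{\in}Y\ \exists y'{\in}Y\ \exists x{\in}X\ \forall x'{\in}X$ | $\Pi^2_2$-complete |

Our third result (Theorem 5.1) characterizes decidability for all prefixes, with set and trace quantifiers in any order.

### 1.2. Outline

Section 2 fixes notation, and Section 3 provides tools for simplifying prefixes. Sections 4, 5, and 6 prove the three classifications. Section 7 discusses related work.

## 2. Preliminaries

### 2.1. Hyper²LTL

We use the definitions of [8]. A trace is an element of $(2^{\mathrm{AP}})^\omega$, where the finite set AP is part of the input. A sentence consists of a *prefix* followed by a *matrix*. The prefix is a sequence of set quantifiers $\exists X,\forall X$, which we call *binders*, and trace quantifiers $\exists x\in X$, $\forall x\in X$. The matrix is an LTL formula over atoms $\mathtt p_x$ and Boolean constants. Each variable is bound once, and we identify a trace quantifier with its variable.

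The range of a trace quantifier is a previously bound set, the set $X_a$ of all traces, or the model $X_d$. In the last two cases the quantifier is *plain*. Binders range over the subsets of a universe $U$. Under standard semantics, $U=X_a$. Under closed-world semantics, $U=X_d$ and $X_a$ may not occur.

We view evaluation as a game in which Eve resolves the existential quantifiers and Adam the universal ones. A player who has to choose from an empty range loses. If the matrix is reached, Eve wins exactly if it holds.

By splitting AP, we regard a trace as a tuple of *tracks*. Equality of tracks is LTL-definable.

### 2.2. Problem Statement

Satisfiability asks whether a sentence holds for some $X_d$. Finite-state satisfiability requires $X_d$ to be the trace set of some finite transition system, and model-checking takes this system as input. As in [8], models and sets of initial vertices may be empty.

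We write $\mathrm{MC}(p)$ for model-checking sentences with prefix $p$. All our lower bounds for it use the *full system*, which has every trace. On this system $X_a=X_d$, and the two semantics agree.

We use standard facts about automata [14]. Over a finite system, a formula with only plain quantifiers defines an $\omega$-regular relation on its free trace variables, and a deterministic Muller automaton for this relation is computable. Hence the relation is arithmetical, uniformly in the input, and such sentences can be model-checked. Every nonempty $\omega$-regular language contains an ultimately periodic word.

### 2.3. Arithmetic

We work in ZFC, call subsets of $\mathbb N$ *reals*, and use computable many-one reductions. A set is in $\Sigma^2_n$ if it is definable by $n$ alternating blocks of quantifiers over sets of reals, starting existentially, followed by a second-order formula. The dual class is $\Pi^2_n$, and $\Delta^2_n=\Sigma^2_n\cap\Pi^2_n$. This hierarchy is strict, and its classes are closed under $\wedge$, $\vee$, and quantification over numbers and reals. For the lower hierarchies, see [13].

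Traces can be coded by reals. Satisfaction of a matrix is then uniformly $\Delta^1_1$, and being a trace of a finite system is uniformly arithmetical. Thus, binders translate into third-order quantifiers and trace quantifiers into second-order ones, as in [8].

A set $S\subseteq\mathbb N$ is in coIND, or *coinductive over the reals* [11], if $S=\{s\mid\eta(s,\nu\Phi)\}$. Here $\nu\Phi$ is the greatest fixed point of $\Phi(W)=\{r\mid\vartheta(r,W)\}$, and $\eta,\vartheta$ are second-order formulas in which the set $W$ of reals occurs only positively. This class contains all analytical sets. By the following standard lemma, it is contained in $\Delta^2_1$.

**Lemma 2.1.** *Let $\Phi$ be a monotone operator on sets of reals, defined by a second-order formula with parameters of order at most three. Then $r\in\nu\Phi$ is both $\Sigma^2_1$ and $\Pi^2_1$ in these parameters.*

*Proof.* We have $r\in\nu\Phi$ iff $r\in W\subseteq\Phi(W)$ for some $W$. Also, $r\notin\nu\Phi$ iff there are a set $W\ni r$ and a well-founded relation $\prec$ on $W$ with
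$$u\notin\Phi\big(2^{\mathbb N}\setminus\{v\in W\mid v\prec u\}\big)\quad\text{for all }u\in W.$$
Indeed, given such $W$ and $\prec$, induction shows $W\cap\nu\Phi=\emptyset$. Conversely, order the complement of $\nu\Phi$ by the stage at which its elements leave the fixed point iteration. Well-foundedness is second-order, since a descending sequence is coded by one real. ∎

## 3. Simplifying Prefixes

The *owner* of a bound set is the player who chooses it. A trace quantifier over the set is a *pick* if it belongs to the owner, and a *probe* if it belongs to the opponent. A prefix is *degenerate* if the first quantifier over some bound set is a probe. It is *reduced* if it is not degenerate and every bound set has a probe.

Model-checking with $X_d=\emptyset$ is harmless. Either the sentence does not depend on the model, or the matrix is never reached. In the latter case only the emptiness of the chosen sets matters, which gives a finite game. So, assume $X_d\neq\emptyset$ in Sections 3–5.

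**Lemma 3.1.**

1. *For a degenerate prefix, truth is independent of the matrix and the model.*
2. *For any other prefix, restricting all binders to nonempty sets preserves truth.*
3. *A set without probes can be replaced by $U$, and its binder deleted.*

*Proof.* (1) Consider the earliest probe that is the first quantifier over its set $X$. The owner of $X$ chooses $X=\emptyset$, and $U$ for all her other sets. The first quantifier with an empty range is then this probe or an earlier pick of her opponent. So she wins.

(2) The winner of the restricted game follows her strategy and always chooses nonempty sets. If the opponent chooses an empty set that is used as a range, then the first quantifier with an empty range is one of his picks.

(3) Enlarging such a set gives additional moves only to its owner. ∎

It therefore suffices to classify reduced prefixes. **In the rest of Sections 3–5, binders range over nonempty sets.** Quantifiers that the matrix does not mention then have no effect. So a prefix inherits every lower bound from its well-formed subsequences.

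Next, we show that a binder can also announce a trace.

**Lemma 3.2.** *Let $p$ be reduced. Let $p^+$ arise by inserting, directly after some binders, a plain quantifier of the same player. Over the full system, $\mathrm{MC}(p^+)$ reduces to $\mathrm{MC}(p)$.*

*Proof.* Add a *tag* track holding a trace over the original propositions. In the given matrix, replace the variable inserted after $X$ by the tag of the first probe of $X$, and call the result $\psi$. Let $\gamma_\exists$ say that every pick of each existential set has the same tag as the first probe of that set. Define $\gamma_\forall$ likewise. The new matrix is $\gamma_\exists\wedge(\gamma_\forall\to\psi)$.

The winner for $p^+$ simulates her strategy as follows. Where it chooses a set and announces $t$, she tags all elements with $t$. If nothing is announced, she uses an arbitrary common tag. Thus her own condition $\gamma$ holds.

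When the opponent chooses $Y$, she fixes a tag $t$ occurring in $Y$. She acts as if he had chosen the elements tagged $t$ and announced $t$, and she probes only such elements. If he ever picks an element with another tag, he violates his condition $\gamma$ and loses. Otherwise, the play is a play of the original game, which she wins. ∎

The *window* of a set in a reduced prefix consists of the quantifiers strictly between its binder and its last pick. Define inductively: $X$ is *bounded* if every quantifier of the opponent in its window is a probe of a set already known to be bounded. The remaining sets are *unbounded*.

**Lemma 3.3.** *One can compute numbers $b_X$ such that restricting each bounded set $X$ to at most $b_X$ elements preserves truth.*

*Proof.* Restrict the sets one at a time, in the order of the definition. Let $b_X$ be the number of picks of $X$, multiplied by $b_Y$ for each opposing probe of a set $Y$ in its window. Suppose the owner has a winning strategy from the binder of $X$. Over all plays consistent with it, she picks at most $b_X$ elements of $X$. Deleting the other elements keeps the strategy legal and only restricts the opponent. ∎

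So a bounded set can be replaced by a list of $b_X$ plainly quantified traces. Quantifiers over it become plain quantifiers relativized to that list.

## 4. The Complexity of Set-First Prefixes

A prefix is *set-first* if all binders precede all trace quantifiers. Let $p$ be reduced and set-first, with $n\ge1$ alternating blocks of binders. We assume that the last block is existential. The other case follows by negation, which dualizes all classes.

The sets of the last block are *inner*, and the others are *outer*. We define two notions by simultaneous induction.

- A universal trace quantifier is *wide* if it is plain, or ranges over an outer set, or ranges over a large set.
- An inner set is *large* if a wide quantifier precedes its last pick.

The other inner sets are *small*. We call $p$ *rich* if some probe $q$ of a large set satisfies one of the following conditions.

- **(R1)** There is another probe $q'$ of a large set, possibly the same set.
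- **(R2)** A wide quantifier $c$, an existential trace quantifier $r$, and $q$ occur in this order.

**Theorem 4.1.** *Let $\ell=n$ if $p$ is rich, and $\ell=n-1$ otherwise. The following holds under both semantics.*

1. *If $\ell\ge1$, then $\mathrm{MC}(p)$ is $\Sigma^2_\ell$-complete if $p$ starts existentially, and $\Pi^2_\ell$-complete otherwise.*
2. *If $\ell=0$ and there is a large set, then $\mathrm{MC}(p)$ is coIND-complete.*
3. *Suppose $\ell=0$, no set is large, and some set is unbounded. Let $q$ be the last probe of an unbounded set. Let $j\ge0$ be maximal such that $(\forall\exists)^j$ is a subsequence of the plain quantifiers before $q$. Then $\mathrm{MC}(p)$ is $\Sigma^1_{2j+1}$-complete.*
4. *Otherwise, $\mathrm{MC}(p)$ is decidable.*

Under standard semantics, satisfiability for a prefix $p$ is equivalent to $\mathrm{MC}(\exists X\,p')$, where $p'$ has $X$ in place of $X_d$. So the theorem, together with Lemma 3.1, also classifies that problem.

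Case 4 follows from Lemma 3.3. For the other cases, we begin with the lower bounds.

### 4.1. The Third-order Lower Bound

The prefix may leave just two trace quantifiers per set. We therefore first reduce the second-order part of an arithmetic formula to a single quantifier. Functions are applied to tuples componentwise.

**Lemma 4.2.** *Let $S\subseteq\mathbb N$ be defined by $\ell\ge1$ alternating third-order blocks $Q_1,\dots,Q_\ell$. There are a set $D=(2^P)^\omega$ of traces, a number $k$, and LTL formulas $\theta_s$ computable from $s$, such that $s\in S$ iff*
$$Q_1F_1\cdots Q_\ell F_\ell\ \ \overline{Q_\ell}\,x\in D^k.\ \ \theta_s\big(x,F_1(x),\dots,F_\ell(x)\big).\tag{1}$$
*Here each $F_i$ ranges over the functions $D\to D$, and $\overline{Q_\ell}$ is the dual of $Q_\ell$.*

*Proof.* By complementation, assume $Q_\ell=\exists$. Regard reals as traces over one proposition, and numbers as singletons. Being a singleton, being a given number, successor, $<$, $\in$, and equality are LTL-definable. Represent a set of reals by a function $f$ on reals, namely as $\{r\mid 0\in f(r)\}$.

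Add two binary functions to the last block. Require, by the usual recursion equations, that they are addition and multiplication on singletons. What follows the blocks is now a first-order sentence over the reals, with function symbols and LTL-definable relations. Skolemize it, adding the Skolem functions to the last block. This leaves a sentence $\forall\bar z.\ \beta$ with $\beta$ quantifier-free.

Choose $P$ so large that an element of $D$ has a track for each function symbol, and at least as many tracks as any arity. A function $F_i\colon D\to D$ interprets each symbol $f$ of block $i$: the value $f(r_1,\dots,r_m)$ is the $f$-track of $F_i(r_1,\dots,r_m,\emptyset,\dots,\emptyset)$. Every interpretation arises in this way.

Use one coordinate $x_t$ for each subterm $t$ of $\beta$. The value of a variable $t$ is the first track of $x_t$. The value of $t=f(t_1,\dots,t_m)$, with $f$ in block $i$, is the $f$-track of $F_i(x_t)$. Let $\theta_s$ say: if each such $x_t$ consists of the values of $t_1,\dots,t_m$ followed by empty tracks, then $\beta$ holds. ∎

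*Proof of hardness in Theorem 4.1(1).* Take $S$ in the stated class and apply Lemma 4.2. Our traces $t$ have tracks $\mathrm{in}(t),\mathrm{out}(t)\in D^k$ and $\mathrm{note}(t)\in D$. They also have one Boolean flag for each outer set, read at position 0. Define
$$G_F=\{t\mid\mathrm{out}(t)=F(\mathrm{in}(t))\},$$
$$\mathrm{cons}(t,t')=\bigwedge_{i,j\le k}\big(\mathrm{in}_i(t)=\mathrm{in}_j(t')\to\mathrm{out}_i(t)=\mathrm{out}_j(t')\big).$$
A set is *total* if every value of $\mathrm{in}$ occurs in it, and *functional* if it is contained in some $G_F$. It is *valid* if it is functional and every value of $(\mathrm{in},\mathrm{note})$ occurs in it. A total functional set determines $F$, and every $G_F$ is valid. We need one observation.

(∗) *If for every $x\in D^k$ some trace $t$ with $\mathrm{in}(t)=x$ satisfies $\mathrm{cons}(t,t')$ for all $t'\in X$, then $X$ is functional.*

To see this, choose such a $t$ for $x=(d,\dots,d)$ and put $F(d)=\mathrm{out}_1(t)$.

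**Step 1: making the outer sets valid.** By Lemma 3.2, for each $i<n$ we may insert a plain quantifier $\tau_i$ after block $i+1$. It belongs to the opponent of the owner of block $i$. For a set $X$ in block $i$, with first pick $x$ and some probe $y$, put
$$\chi_X=\big[(\mathrm{in},\mathrm{note})(x)=(\mathrm{in},\mathrm{note})(\tau_i)\big]\wedge\mathrm{cons}(x,y).$$
The order of play is $\tau_i,x,y$. If $X$ is valid, its owner can ensure $\chi_X$. If $X$ is not valid, then by (∗) the opponent can choose $(\mathrm{in},\mathrm{note})(\tau_i)$ such that he can falsify $\chi_X$ after every choice of $x$.

Say that a set of block $i$ is *challenged* if $\tau_i$ carries its flag. The matrix is a case distinction. If some set is challenged, let $X$ be the first one in the prefix. The matrix then evaluates to $\chi_X$ if $X$ is existential, and to $\neg\chi_X$ otherwise. If no set is challenged, it evaluates to a formula $\mu$, defined below, that does not mention the $\tau_i$.

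Consider the *restricted game* for $p.\mu$, in which outer sets must be valid. Its winner also wins the actual game. She follows her strategy, without challenging, until the opponent challenges a set or chooses an invalid outer set.

- If he challenges first, she wins because her set is valid.
- If he first chooses an invalid set $X$ in block $i$, he may still challenge a set of block $i-1$. That set is valid, so she wins. Otherwise, she chooses block $i+1$ arbitrarily, challenges $X$, and wins.

It remains to make the restricted game equivalent to (1). For $i<n$, fix a set $X_i$ of block $i$, and let $F_i$ be the function it determines.

**Step 2: $p$ is not rich.** Here $\ell=n-1$ and $Q_\ell=\forall$. Each $X_i$ has both a pick and a probe, so there is an existential quantifier $a_i$ over it. Let $\mu$ say that all $\mathrm{in}(a_i)$ are equal and that
$$\theta_s\big(\mathrm{in}(a_1),\mathrm{out}(a_1),\dots,\mathrm{out}(a_\ell)\big)\tag{2}$$
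holds. The restricted game is then exactly (1).

**Step 3: $p$ is rich.** Here $\ell=n$ and $Q_\ell=\exists$. Let $X_n$ be the range of the probe $q$ witnessing richness, and fix a universal quantifier $a_i$ over each $X_i$. For every large set $Z$, let $z_Z$ be its last pick, and let $c_Z$ be the wide quantifier that made $Z$ large in the inductive definition. Let $\mu$ be the conjunction of the following.

- **(T)** $\mathrm{in}(z_Z)=\mathrm{in}(c_Z)$, for every large $Z$.
- **(F)** If (R1) applies, $\mathrm{cons}(q,q')$. Otherwise, with $c,r$ from (R2), $\bigwedge_{j\le k}\big(\mathrm{in}_j(q)=\mathrm{in}_1(c)\to\mathrm{out}_j(q)=\mathrm{note}(r)\big)$.
- **(E)** If all $\mathrm{in}(a_i)$ are equal, then (2) holds.

Fix valid outer sets. We show that Eve wins the remaining game iff $\exists F_n\forall x.\ \theta_s$ holds.

Given such an $F_n$, Eve chooses $G_{F_n}$ for every inner set. Now every range realizes all values of $(\mathrm{in},\mathrm{note})$. At $z_Z$, she copies $\mathrm{in}(c_Z)$. In case (R2), she also sets $\mathrm{note}(r)=F_n(\mathrm{in}_1(c))$. These requirements concern different tracks, so they are compatible even if $r=z_Z$. All conjuncts hold.

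Conversely, suppose Eve wins. By (T) and induction along the definition of largeness, every large set is total. Hence every wide quantifier has a total range.

In case (R1), $X_n$ is functional by (F) and (∗). In case (R2), suppose $X_n$ associates two different outputs with some $d\in D$. Adam plays $\mathrm{in}_1(c)=d$, waits for $r$, and chooses $q$ with an output for $d$ other than $\mathrm{note}(r)$. This violates (F).

So in both cases $X_n$ determines a function $F_n$. Adam can give all $a_i$ any common input $x$, so (E) yields $\forall x.\ \theta_s$. ∎

### 4.2. The Remaining Lower Bounds

*Proof of hardness in Theorem 4.1(2).* Since (R1) fails, there is exactly one large set $X$, and it has exactly one probe $y$. As $X$ is the first set to become large, a plain universal quantifier $\sigma$ precedes its last pick $z$. Since (R2) fails, the first pick $x$ precedes $\sigma$, and $z$ follows $y$. Up to swapping $y$ and $\sigma$, we can therefore use sentences
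$$\exists X\ \exists x\in X\ \forall y\in X\ \forall\sigma\ \exists z\in X.\ \ \mathrm{init}(x)\wedge\mathrm{step}(y,\sigma,z).\tag{3}$$

Let $\eta,\vartheta$ define a coinductive set. Put both in negation normal form with unnested atoms. Replace $a+b\ne c$ by $\exists d\,(d\neq c\wedge a+b=d)$, and likewise for products. Treat zero and successor as primitive. Consider the usual evaluation game for $\eta$, with these rules at literals.

- At $r\in W$, continue with $\vartheta(r,W)$.
- At $a+b=c$, continue with $(b=0\wedge a=c)\vee\exists b',c'\,(b=b'+1\wedge c=c'+1\wedge a+b'=c')$.
- At $a\cdot b=c$, continue with $(b=0\wedge c=0)\vee\exists b',c'\,(b=b'+1\wedge a\cdot b'=c'\wedge c'+a=c)$.
- At any other literal, loop if it is true. If it is false, there is no move.

The two arithmetic recursions terminate, while unfolding $W$ forever is permitted. Thus, Eve can force an infinite play iff $\eta(s,\nu\Phi)$ holds.

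A position consists of one of finitely many subformulas and values for finitely many variables. With numbers as singletons, it is a trace, and the initial position and the moves are LTL-definable. Let $\mathrm{step}(y,\sigma,z)$ say that $z$ is a successor of $y$, with Adam's choice read from $\sigma$ if it is his turn. If at his turn $\sigma$ encodes no legal choice, require $z=y$.

Then (3) says that the initial position lies in a set within which Eve can keep the play forever. So (3) holds iff $\eta(s,\nu\Phi)$ does. ∎

*Proof of hardness in Theorem 4.1(3).* Let $S\in\Sigma^1_{2j+1}$. Use Kleene's normal form [13], coding the last quantified function by an infinite set. This gives uniformly decidable sets $B_s$ of finite words such that $s\in S$ iff
$$\exists\alpha_0\forall\beta_1\exists\alpha_1\cdots\forall\beta_j\exists\alpha_j:\ \alpha_j\text{ is infinite and no prefix of }(\alpha_0,\beta_1,\dots,\alpha_j)\text{ is in }B_s.\tag{4}$$

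Fix a deterministic Turing machine that runs forever on input $s$ and prints exactly the words of $B_s$. To print, it enters a special state with the word on its output tape. Encode configurations as traces, with one tape cell per position and a spare track. The initial configuration and the successor relation are LTL-definable. So is the statement that a printed word is a prefix of given tracks.

As no set is large, the window of every unbounded set contains a probe of an unbounded set. Follow such probes from the range of $q$ until reaching a set that is probed in its own window. This terminates, because until then the last picks move strictly to the left. We obtain distinct sets $Y_0,\dots,Y_h$ with these properties:

- $Y_0$ has a pick $x$, a probe $y$, and a pick $z$, in this order.
- For $i\geq1$, a probe $y_i$ of $Y_{i-1}$ precedes a pick $z_i$ of $Y_i$.
- $q$ ranges over $Y_h$.

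Read $\beta_1,\alpha_1,\dots,\beta_j,\alpha_j$ from alternating plain quantifiers before $q$, and read $\alpha_0$ from the spare track of $q$. The matrix is the conjunction of the following statements:

- $x$ is the initial configuration on input $s$.
- $z$ is the successor of $y$ and has the same spare track.
- $z_i=y_i$ for $1\le i\le h$.
- $\alpha_j$ is infinite, and $q$ does not print a prefix of $(\alpha_0,\beta_1,\dots,\alpha_j)$.

If (4) holds, Eve wins by letting every set consist of the configurations of the run, with a witness $\alpha_0$ on the spare track. Conversely, if Eve wins, then $Y_0$ contains the whole run with some fixed spare track $\alpha_0$, and $Y_0\subseteq\dots\subseteq Y_h$. The last conjunct then gives (4). ∎

### 4.3. Upper Bounds

If $p$ is rich, the direct translation into arithmetic gives the upper bound. So assume that it is not, and fix the outer sets.

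**Small sets may be taken countable.** Fix a winning strategy for Eve. Every universal trace quantifier before a pick of a small set is a probe of a small set. Start with one element of each small set. Repeatedly add all elements of small sets that the strategy picks when Adam probes only elements collected so far. After $\omega$ rounds we have countable subsets. With these in place of the small sets, the strategy is still legal and winning.

*Proof of membership in Theorem 4.1(1) and (2).* If there is no large set, then the part of the sentence starting at the last block is second-order in the outer sets, since one real enumerates all inner sets.

Otherwise, there is one large set $X$ with one probe $q$. Write the trace quantifiers as $u\,v\,q\,v'$, where $u$ is the part before the first wide quantifier. All universal quantifiers in $u$ probe small sets. Since (R2) fails, $v$ is purely universal. In particular, the first pick of $X$ lies in $u$.

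A single real $g$ can code enumerations of the small sets together with a strategy of Eve for $u$. Put
$$\Phi_g(X)=\{t\in U\mid v\,v'.\psi\text{ holds with }q\mapsto t,\text{ after every play of }u\text{ consistent with }g\},$$
where $\psi$ is the matrix. All quantifiers over $X$ in this formula are existential, so $X$ occurs positively.

As $q$ commutes with $v$, Eve wins iff there are $g$ and $X$ such that the moves prescribed by $g$ lie in their ranges and $X\subseteq\Phi_g(X)$. The first condition is also positive in $X$. Hence we may take $X=\nu\Phi_g$.

If $n=1$, this is a coinductive definition: make $g$ and the input additional, unchanged coordinates of the fixed point. If $n\geq2$, the condition is $\Pi^2_1$ in the outer sets by Lemma 2.1. So for $n\ge2$, with or without a large set, the last block is absorbed by the universal block $n-1$. ∎

*Proof of membership in Theorem 4.1(3).* Existentially quantify a real that enumerates all sets, using lists of length $b_X$ for the bounded ones. Picks and probes become number quantifiers.

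No plain universal quantifier precedes a pick, because no set is large. Suppose such a quantifier precedes $q$ with no plain existential quantifier in between. Then everything between it and $q$ is universal, so we can move it behind $q$. After doing so exhaustively, the plain quantifiers before $q$ have the form $\exists^*(\forall^+\exists^+)^j$.

Cut the prefix after $q$ or after the last pick, whichever comes later. In the latter case, no plain universal quantifier precedes the cut. Behind the cut there are only plain quantifiers and probes of bounded sets. That part defines an $\omega$-regular relation on the earlier traces and the finite lists, so it is uniformly arithmetical.

Number quantifiers do not raise the analytical level. The whole statement is therefore $\Sigma^1_{2j+1}$. ∎

This completes the proof of Theorem 4.1.

**Corollary 4.3.** *For $n\ge2$, there are prefixes with $n$ binders and $2n$ trace quantifiers whose model-checking problems are $\Sigma^2_n$-complete and $\Pi^2_n$-complete, respectively. No prefix with fewer binders or fewer trace quantifiers is hard for either class.*

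*Proof.* Bind $X_1,\dots,X_n$ alternately, ending existentially. Then add a pick and a probe for each set in turn. The pick of $X_{n-1}$, the pick of $X_n$, and the probe of $X_n$ witness (R2). Negation gives the dual class.

Conversely, each set in a reduced prefix uses two trace quantifiers. So a smaller prefix is degenerate or reduces to one with fewer than $n$ binders. The direct translation places it in $\Sigma^2_{n-1}$ or $\Pi^2_{n-1}$. ∎

## 5. The Decidable Prefixes

We now allow binders and trace quantifiers in any order.

**Theorem 5.1.** *Let $p$ be any reduced prefix. Under both semantics, $\mathrm{MC}(p)$ is decidable if all sets are bounded. Otherwise, it is $\Sigma^1_1$-hard or $\Pi^1_1$-hard.*

*Proof.* Decidability follows from Lemma 3.3.

Suppose some set is probed in its own window. Then $p$ contains $\exists X\,\exists x{\in}X\,\forall y{\in}X\,\exists z{\in}X$ or its dual as a subsequence, and Theorem 4.1(3) applies.

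Otherwise, let $X$ be the unbounded set with the earliest last pick $z$, and assume by duality that it is existential. Every set probed before $z$ has an earlier last pick and is therefore bounded. So the window of $X$ contains a universal quantifier that is not a probe.

We may assume that this quantifier is plain. If it is a binder, apply Lemma 3.2. If it is a pick, delete the probes of its set and apply Lemma 3.1(3). As the probes of $X$ follow $z$, we obtain the subsequence $\exists X\,\forall\sigma\,\exists z{\in}X\,\forall q{\in}X$. It is $\Sigma^2_1$-hard by Theorem 4.1(1). ∎

**Remark 5.2.** The list of classes in Theorem 4.1 does not extend to all prefixes. Consider
$$\exists X\,\forall\sigma\,\exists x{\in}X\,\forall y{\in}X\ \ \forall Y\,\exists\sigma'\,\forall x'{\in}Y\,\exists y'{\in}Y.$$
Its two halves make model-checking both $\Sigma^2_1$-hard and $\Pi^2_1$-hard, and the problem is clearly in $\Sigma^2_2$. Let $H$ be the $\Pi^2_1$ set of triples $(\sigma,x,y)$ that satisfy the second half with the given matrix. By monotonicity, the sentence is equivalent to
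$$\forall H'\,\big(H\not\subseteq H'\ \vee\ \exists X\,\forall\sigma\,\exists x{\in}X\,\forall y{\in}X.\ (\sigma,x,y)\in H'\big),$$
which is $\Pi^2_2$. So the problem lies in $\Delta^2_2$ and is complete for none of the listed classes.

## 6. The Complexity of Alternation Patterns

In this section, models and quantified sets may be empty again.

**Theorem 6.1.** *For every pattern $w$, the three problems for sentences fitting $w$ have the complexity given in Table 1.*

We first dispose of the inactive letters.

**Lemma 6.2.** *Every sentence fitting $w$ can be effectively transformed into an equivalent one that fits $w$ with its inactive set letters deleted.*

*Proof.* Eliminate the binders in question from the inside out. By duality, consider $\exists X$ followed by at most two blocks of trace quantifiers.

Suppose these have the form $\forall^*\exists^*$. If $X$ has a probe, then $X=\emptyset$ makes the subformula true. Otherwise, replace $X$ by $U$.

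Suppose they have the form $\exists^*\forall^*$. Then $X$ may be taken to consist of its picks. Let the picks range over $U$ and delete the probes. Replace the matrix by its conjunction over all substitutions of picks for probes. ∎

*Proof of Theorem 6.1.* Under closed-world semantics, the empty model satisfies every sentence whose first trace quantifier is universal. Every other sentence fitting $w$ also fits $w^-$. So for the last two rows of Table 1, we may assume $w=w^-$. Such a pattern is long iff it contains $eae$.

**Third-order lower bound for model-checking.** Take one binder for each block of active letters. By duality, let the last one be existential. All of them are followed by $eae$ or by $aea$, which we fill as follows.

- For $eae$: first a pick of every existential set, then a plain universal quantifier and two universal quantifiers over every set, and finally an existential quantifier over every set.
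- For $aea$: first a plain universal quantifier and a pick of every universal set, then an existential quantifier over every set, and finally two universal quantifiers over every set.

Both prefixes are set-first and reduced, and both satisfy (R1). Theorem 4.1 gives $\mathrm{lev}(w)$-hardness.

**Third-order lower bounds under standard semantics.** Let the plain quantifier range over $X_a$. The hard sentences are then independent of the model, which settles finite-state satisfiability. For satisfiability, apply the construction to $Ew$, delete the first binder, and rename its set to $X_d$.

**Third-order lower bounds under closed-world semantics.** Let the plain quantifier range over $X_d$. The truth of a sentence over AP depends only on the AP-projection of the model, since moves can be projected and lifted. We force this projection to contain all traces.

Add a proposition $\#$. Let $\mathrm{word}(t)$ be the AP-projection of $t$ before its first $\#$, or the whole projection if $\#$ does not occur. There is a sentence $\delta$ fitting $eae$ which says that the empty word occurs, and that with every finite word all its one-letter extensions occur.

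The full system over $\mathrm{AP}\cup\{\#\}$ satisfies $\delta$. By König's lemma, every finite system satisfying $\delta$ has a full AP-projection. Hence, for a hard sentence $\varphi$ as above, $\delta\wedge\varphi$ is finite-state satisfiable iff $\varphi$ holds in the full system.

For satisfiability, $w$ has an active $A$, which takes over the role of König's lemma. Let $\kappa$ say that $\mathrm{word}(y_1)$ and $\mathrm{word}(y_2)$ are incomparable in the prefix order, or that $\mathrm{word}(y)$ is a prefix of the AP-projection of $t$. One of the two sentences
$$\forall Y\ \exists t{\in}X_d\ \forall y{\in}Y\ \exists y_1,y_2{\in}Y.\ \kappa,$$
$$\forall Y\ \forall y_0{\in}Y\ \exists t{\in}X_d\ \exists y_1,y_2{\in}Y\ \forall y{\in}Y.\ \kappa$$
fits $w$; call it $\lambda$. On nonempty models, it says that every chain of words in the model is extended by the projection of some trace in the model. So every model of $\delta\wedge\lambda$ has a full AP-projection.

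Now take a hard sentence $\exists X_1.\varphi$ for $Ew$. Add a marker, read at position 0. Obtain $\varphi'$ from $\varphi$ by letting the quantifiers over $X_1$ range over the marked traces of $X_d$.

A model of $\delta\wedge\lambda\wedge\varphi'$ yields a witness for $X_1$, namely the projection of its marked traces. Conversely, a witness for $X_1$ yields a model, consisting of all unmarked traces together with marked copies of the traces in $X_1$.

It remains to make these conjunctions fit $w$. Merge the prefixes of the conjuncts letter by letter, and move the marker tests into the matrix. The resulting prefix is not degenerate. By Lemma 3.1(2), this preserves truth on nonempty models. As $w=w^-$, we can make the initial existential quantifier of $\delta$ the first trace quantifier, which excludes the empty model.

**The other lower bounds.** For $\Sigma^1_1$-hardness, use the prefix $\exists X\,\exists x{\in}X\,\forall y{\in}X\,\exists z{\in}X$ in Theorem 4.1(3), delete the binder, and rename $X$ to $X_d$.

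For $\Sigma^0_1$-hardness, equip a deterministic Turing machine with a timer that starts at an arbitrary natural number. Each non-halting configuration must decrement the timer, and halting configurations are their own successors. An infinite run exists iff the machine halts, and every such run is eventually constant. Encode configurations by ultimately constant traces.

For $eae$, state that the model contains an initial configuration and a successor of each of its elements. Any model yields an infinite run. Conversely, the finitely many configurations of an infinite run form a finite-state model.

The case $aea$ is needed only under standard semantics. Add an index track, and use the prefix $\forall\sigma{\in}X_a\,\exists x{\in}X_d\,\forall y,y'{\in}X_d$ to state the following:

- Every number is the index of some trace.
- Traces with index 0 are initial configurations.
- Traces with consecutive indices are consecutive configurations.

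Again, any model yields an infinite run. Conversely, take the indexed configurations of an infinite run, and add the final configuration with an empty index track. This model is closed and $\omega$-regular, so it is the trace set of a finite system.

**Upper bounds.** Apply Lemma 6.2. Translate the result into arithmetic, coding the quantifiers of each letter by a single object. This puts model-checking in $\mathrm{lev}(w)$. If there is no active letter, only plain quantifiers remain and model-checking is decidable.

Finite-state satisfiability adds an existential number quantifier, giving $\mathrm{lev}(w)$ or $\Sigma^0_1$. Satisfiability adds an existential third-order quantifier, giving $\mathrm{lev}(Ew)$ for long $w$.

Next, consider closed-world satisfiability without an active $A$. All remaining binders are existential, so Adam chooses only traces. Given a nonempty model and a winning strategy for Eve, close one of its traces under her trace moves. This yields a countable subset, and intersecting her sets with it shows that it is a model. One real codes this model and a strategy on it, so the problem is in $\Sigma^1_1$.

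Finally, suppose $w$ is not long. After Lemma 6.2 no binder remains, so the two semantics agree. Treat $X_d$ as an existentially bound set and eliminate it in the same way. This decides satisfiability. It also shows that a satisfiable sentence is satisfied by $\emptyset$, by the set of all traces, or by a finite set of existential witnesses. The tuples of such witnesses form an $\omega$-regular relation, so they can be chosen ultimately periodic. Thus, satisfiability and finite-state satisfiability coincide in this case. ∎

## 7. Related Work

The closest work is that of Frenkel, Regaud, and Zimmermann [8], whose main theorem we refine. The sentences $\delta$ and $\lambda$ and the marking of traces in Section 6 adapt their constructions to a prescribed pattern. Implementing addition and multiplication on traces goes back to Fortin et al. [7]. Our countability arguments follow the closure under Skolem functions of Finkbeiner and Zimmermann [6]. The substitution in Lemma 6.2 is the one Finkbeiner and Hahn [5] use for $\exists^*\forall^*$ HyperLTL.

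Some special cases of Table 1 were known. The $\Sigma^1_1$ and $\Sigma^0_1$ entries extend results for HyperLTL [5, 7]. The decidable entries include the five fragments of [1]. For existential binders with unrestricted trace quantifiers, $\Sigma^2_1$-completeness of model-checking follows from [1, 12].

Finkbeiner, Frenkel, and Rohde [4] analyze set quantifier alternation on tree-shaped and acyclic systems, which have finitely many traces. Mittal [10] classifies the prefixes of HyperLTL with temporal depth one. Theorem 4.1 is in the spirit of the prefix classifications of existential second-order logic on finite strings and graphs [3, 9].

## 8. Conclusion

We have classified all three problems for every alternation pattern of Hyper²LTL, under both semantics. For model-checking, we have also determined which individual prefixes are decidable, and the exact degree of undecidability of every set-first prefix.

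We have not determined the exact degree of every individual prefix that interleaves binders and trace quantifiers. By Remark 5.2, such a classification needs classes strictly between the levels of third-order arithmetic.
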